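\documentclass[11pt,letterpaper]{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmAlph}{Theorem}
\renewcommand{\thethmAlph}{\Alph{thmAlph}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\free}{\mathbb{F}}
\newcommand{\out}{\mathrm{Out}(\free)}
\newcommand{\F}{\mathcal{F}}
\newcommand{\FF}{\mathcal{FF}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\bd}{\partial\free}
\DeclareMathOperator{\rk}{rk}
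\DeclareMathOperator{\cx}{cx}

\title[A linear isoperimetric inequality for a complex of free factors]{A linear combinatorial isoperimetric inequality for a complex of free factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a free group $\free$ of rank $n\geq 3$, we construct a cocompact $\out$-complex that is equivariantly quasi-isometric to the free factor complex and satisfies a linear combinatorial isoperimetric inequality. This answers a question of Webb. We also answer a question of Gupta by showing that the complex of free factor systems satisfies no combinatorial isoperimetric inequality. The failure first occurs for loops of length exactly $8$, and it is caused entirely by surfaces with two boundary components.
\end{abstract}

\maketitle

\section{Introduction}

A simplicial complex satisfies a \emph{combinatorial isoperimetric inequality} if the number of triangles needed to fill a loop is bounded in terms of the length of the loop. For locally infinite complexes this does not follow from hyperbolicity and simple connectivity. Webb \cite{Webb} proved a linear inequality for curve complexes, and proved that there is no inequality at all for most arc complexes and free splitting complexes. Gupta \cite{Gupta} proved that there is none for the free factor complex in rank at least $4$, or for a modification of it in rank $3$, by exhibiting loops of length $4$ with unbounded area.

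Two questions were left open. Webb asked whether $\out$ has a cocompact complex that is analogous to the curve complex and satisfies a linear inequality. Gupta observed that her loops bound four triangles in the complex of free factor systems, and asked whether that complex satisfies some inequality \cite[Question 1.1]{Gupta}. We answer the first question positively and the second negatively.

Throughout, $\free$ is free of rank $n\geq 3$. The \emph{free factor complex} $\F$ is the order complex of the poset of conjugacy classes of nontrivial proper free factors. It is a subcomplex of the \emph{complex of free factor systems} $\FF$, defined in Section~\ref{sec:ffs}. Our first result shows that the failure found by Gupta persists in this larger complex, in every rank.

\begin{thmAlph}\label{thmA}
There are $\lambda>0$ and loops $c_N$ of length $8$ in $\F$, for $N\geq1$, such that capping off $c_N$ in $\FF$ requires at least $\lambda N$ triangles. The length $8$ is optimal: loops of length at most $7$ in $\FF$ can be capped off with a uniformly bounded number of triangles.
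\end{thmAlph}

These loops come from surfaces. Let $S$ be a compact connected surface, orientable or not, with exactly two boundary components and an identification $\pi_1S\cong\free$. The boundary components generate rank one free factors, denoted $a$ and $b$, which we call a \emph{surface pair}. Cutting $S$ along an arc that joins them gives a free factor $G$ complementary to each. Two such arcs determine a loop
\[
a,\ \{a,G\},\ G,\ \{b,G\},\ b,\ \{b,G'\},\ G',\ \{a,G'\}
\]
in $\FF$, which we call a \emph{surface octagon}. These are the only obstruction.

\begin{thmAlph}\label{thmB}
There are a constant $C$ and a function $f$, depending only on $n$, such that the following hold for every loop $c$ of length $L$ in $\FF$.
\begin{enumerate}
\item The loop $c$ bounds a van Kampen diagram with at most $CL$ cells, each of which is a triangle of $\FF$ or a surface octagon.
\item If $c$ does not pass through both members of a surface pair, then it can be capped off in $\FF$ with at most $f(L)$ triangles.
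\end{enumerate}
\end{thmAlph}

This tells us how to repair $\F$. Given a basis of $\free$, the conjugacy class of a free factor has a Stallings core graph, with edges labelled by basis letters. Call the factor \emph{visible} in the basis if no letter labels two edges. For instance, a rank one factor is visible when its cyclic word uses each letter at most once, counting a letter and its inverse together. Let $\F^+$ be the simplicial complex with the same vertices as $\F$, in which a set of vertices spans a simplex if they are all visible in one basis.

\begin{thmAlph}\label{thmC}
The complex $\F^+$ is finite dimensional, $\out$ acts on it cocompactly, and it contains $\F$ as an equivariantly quasi-isometric subcomplex. It satisfies a linear combinatorial isoperimetric inequality.
\end{thmAlph}

The lower bound in Theorem~\ref{thmA} follows the strategy of \cite{Gupta}, which is to bound area from below by a distance in the link of a rank one factor. We make that distance large with a pseudo-Anosov map.

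Most of the work goes into Theorem~\ref{thmB}. As in \cite{Webb}, hyperbolicity reduces the problem to loops of bounded length. Webb then uses the tightening procedure for curves, and we use sphere surgery in its place. In the spirit of \cite{KR}, we view $\FF$ as the sphere graph $\Sp$ with a cone on each set $\Sp(\A)$ of spheres in which a free factor system $\A$ is elliptic. Short loops in $\Sp$ have bounded area in this coned space, because vertex groups change only boundedly often along a surgery path. It remains to fill long thin rectangles between two sets $\Sp(\A)$ and $\Sp(\B)$. We run surgery along such a rectangle in both directions. After an induction on $\A$ and $\B$, the spheres common to the two surgery paths meet an element of $\A$ and an element of $\B$ at most once each. Two such spheres either give paths that differ by bounded area, or are arcs on a surface.

The surgery in Section~\ref{sec:surgery} is a combinatorial version of Hatcher's flow \cite{Hatcher}. Lemma~\ref{lem:meet} adapts an argument of Clay, Qing and Rafi \cite{CQR}. Lemma~\ref{lem:colours}(1) is the blue--red diameter bound of Handel and Mosher \cite[Lemma 5.2]{HM}, proved for surgery paths by Hilion and Horbez \cite[Proposition 6.2]{HH}. We prove both in the form that we need.

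\section{Background}

\subsection{Combinatorial isoperimetric inequalities}
A loop in a simplicial complex is \emph{capped off with $m$ triangles} if it extends to a simplicial map from a disc triangulated with $m$ triangles. The complex satisfies a (linear) combinatorial isoperimetric inequality if $m$ can be bounded by a (linear) function of the length. It is equivalent to count cells in van Kampen diagrams; see \cite[Section 2]{Webb}. We do so, and call the least number of cells the \emph{area}. Edge paths may repeat a vertex consecutively.

In a $\delta$-hyperbolic graph, a loop of length $L$ bounds a diagram with $O(L)$ cells, each of perimeter bounded in terms of $\delta$ \cite[III.H.2.7]{BH}.

\subsection{Free factor systems}\label{sec:ffs}
A \emph{free factor system} is a set $\A=\{[A_1],\dots,[A_k]\}$ of conjugacy classes of nontrivial subgroups such that $A_1*\dots*A_k$ is a free factor of $\free$. Its \emph{rank} is $\sum\rk A_i$. It \emph{carries} the elements conjugate into some $A_i$. Write $\A\sqsubseteq\B$ if each member of $\A$ is conjugate into a member of $\B$; equivalently, every element carried by $\A$ is carried by $\B$. The complex $\FF$ is the order complex of the systems other than $\emptyset$ and $\{[\free]\}$. We abbreviate $\{[\la a\ra]\}$ to $a$, $\{[G]\}$ to $G$, and so on.

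We use three standard consequences of the Kurosh theorem; see \cite[Section 2.6]{BFH}.
\begin{itemize}
\item The nontrivial elements carried by both $\A$ and $\B$ are those carried by a possibly empty system $\A\wedge\B$.
\item The number $\cx(\A)=\sum(2\rk A_i-1)$ increases strictly along chains, and is at most $2n-2$ on $\FF$.
\item For any chain of systems there is a basis in which every member of every system is, up to conjugacy, spanned by basis letters.
\end{itemize}
Two proper factors spanned by letters of one basis are at distance at most $4$ in $\F$. So $\F\subset\FF$ is a quasi-isometry. Since $\F$ is connected and hyperbolic \cite{BF}, so is $\FF$.

\subsection{Spheres}
A \emph{half-space} is a nonempty proper clopen subset $U$ of $\bd$, and $U^*$ is its complement. Two clopen sets $U,V$ \emph{cross} if the four \emph{corners} $U\cap V$, $U\cap V^*$, $U^*\cap V$, $U^*\cap V^*$ are nonempty, and are \emph{nested} otherwise. Only finitely many translates of one half-space cross another, and only the identity preserves $\{U,U^*\}$. We say that $U$ is \emph{constant} on $W$ if its indicator function is. Note that
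\begin{equation}\label{eq:nested}
\text{if $U$ is constant on $W$, $U'$ is constant on $W'$ and $W\cup W'=\bd$, then $U,U'$ are nested.}
\end{equation}

A \emph{sphere} is the $\free$-orbit of a pair $\{U,U^*\}$, where the half-space $U$ crosses none of its translates. The half-spaces in this orbit are its \emph{sides}. Two spheres, possibly equal, are \emph{disjoint} if their sides are nested. A \emph{sphere system} is a nonempty set of pairwise disjoint spheres.

We use the usual dictionary with trees (see \cite[Chapter II]{DD} and \cite[Section 1]{HM}). In a simplicial $\free$-tree with trivial edge stabilizers and no inversions, each edge divides $\bd$ into two clopen sets, its sides. They are half-spaces exactly when the edge lies in the minimal subtree. In this way sphere systems correspond to free splittings, with one orbit of edges for each sphere. The tree of a sphere system $Q$ has at most $2n-2$ orbits of vertices. Its nontrivial vertex groups form a free factor system $\V(Q)\neq\{[\free]\}$. We call $Q$ \emph{free} if $\V(Q)=\emptyset$; in that case $Q$ has at least $n$ spheres.

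The \emph{branches} at a vertex are the sides of its edges that face away from it. If $Q$ is free, then the branches at a vertex form a finite partition of $\bd$, and each side of a sphere disjoint from $Q$ is a union of branches at some vertex. By \eqref{eq:nested}, unions of branches at different vertices are nested. So, conversely, every half-space that is a union of branches at a vertex is a side of a sphere disjoint from $Q$.

The \emph{sphere graph} $\Sp$ has the spheres as vertices, with edges joining distinct disjoint spheres. It is connected and hyperbolic \cite{HM}, and $d$ denotes its metric. For a vertex $\A$ of $\FF$, let $\Sp(\A)$ be the nonempty set of spheres $\sigma$ with $\A\sqsubseteq\V(\sigma)$.

For $g\neq1$ with fixed points $g^\pm\in\bd$ and a clopen set $U$, let $|g|_U$ be the number of cosets $h\la g\ra$ such that $U$ contains exactly one of $hg^+,hg^-$. If $U$ is a side of $\sigma$, this is the translation length $|g|_\sigma$ in the tree of $\sigma$. If $|a|_\sigma=1$, then $\V(\sigma)=\{[G]\}$ with $\free=G*\la a\ra$, and this free product decomposition is a sphere $\sigma_a$ disjoint from $\sigma$.

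\subsection{Surface pairs}
Let $S$ be a surface with boundary $a,b$ as in the introduction. A \emph{spanning arc} is an embedded arc joining the two boundary components. It is dual to a sphere $\sigma$ with $|a|_\sigma=|b|_\sigma=1$. Note that $a$ and $b$ have the same class in $H_1(\free;\Z/2)$.

\begin{lemma}\label{lem:surface}
Let $a,b$ be the surface pair of $S$.
\begin{enumerate}
\item No vertex of $\FF$ carries both $a$ and $b$, and their distance in $\FF$ is $4$.
\item Every sphere $\sigma$ with $|a|_\sigma=|b|_\sigma=1$ is dual to a spanning arc.
\item For such a sphere, $a$, $b$ and $\V(\sigma)$ are visible in one basis.
\end{enumerate}
\end{lemma}

\begin{proof}
Give $S$ a hyperbolic metric with geodesic boundary. Then $\bd$ is a Cantor set in the circle, whose gaps correspond to the boundary lines of the universal cover. For a half-space $U$, the number $|a|_U+|b|_U$ counts the gaps with exactly one endpoint in $U$, so it is positive. Hence no vertex of $\FF$ carries both $a$ and $b$. As they are minimal in the poset, their distance is at least $4$, and half of a surface octagon has length $4$.

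If $U$ is a side of a sphere as in (2), there are two such gaps, one of each type. The common perpendicular of the two boundary lines divides $\bd$ into $U$ and $U^*$. If it met one of its translates, then the four boundary lines would alternate around the circle, and $U$ would cross a translate. So it projects to a spanning arc dual to $\sigma$.

For (3), cut along this arc. Each boundary component of the cut surface contains a segment of $a$ and a segment of $b$. If the cut surface is not a disc, it contains a nonseparating arc, and we can slide its ends to make it a spanning arc. Repeating, we cut $S$ into a disc along $n$ spanning arcs. In the dual basis $a$ and $b$ use each letter once, and $\V(\sigma)$ is spanned by $n-1$ letters.
\end{proof}

\section{Surgery in the sphere graph}\label{sec:surgery}

\subsection{The flow towards a sphere}
Fix a sphere $y$ with tree $Y$, and a side $V_0$ of $y$. Let $\mu=\sum_{i\geq1}2\cdot3^{-i}\delta_{\xi_i}$, where the $\xi_i$ are distinct and dense in $\bd$. This probability measure gives different masses to different clopen sets. Each edge $\epsilon$ of $Y$ has a side $gV_0$ for a unique $g$. For a half-space $U$ that is not a side of $y$, put
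\[
h_\epsilon(U)=\begin{cases}0&\text{if $U$ is contained in a side of $\epsilon$,}\\
1&\text{if $U^*$ is contained in a side of $\epsilon$,}\\
\mu(g^{-1}U)&\text{if $U$ crosses the sides of $\epsilon$.}\end{cases}
\]
Then $h_\epsilon(U)+h_\epsilon(U^*)=1$ and $h_\epsilon(U)\neq\frac12$. If $U\subsetneq U'$, then $h_\epsilon(U)\leq h_\epsilon(U')$, with equality only when the common value is $0$ or $1$.

For $t\in[0,\frac12]$, say that $\epsilon$ is \emph{cut for $U$ at time $t$ with value $0$} if $h_\epsilon(U)\leq t$, and \emph{with value $1$} if $h_\epsilon(U)\geq1-t$. Given a vertex $v$ of $Y$ and $\xi\in\bd$, the edges that separate $v$ from $\xi$ form a segment or ray starting at $v$. Define $U^v_t\subset\bd$ as follows. If one of these edges is cut, then $\xi\in U^v_t$ exactly when the first cut edge has value $1$. If none is cut, then $\xi\in U^v_t$ exactly when $\xi\in U$.

This construction is equivariant and commutes with complements. The set $U^v_t$ depends only on the component $K$ of $v$ after the open cut edges are removed, so we also write $U^K_t$. It is constant on the far side of every edge outside $K$.

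Now let $U$ be a side of a sphere $x\neq y$. If $x$ and $y$ are not disjoint, then the edges crossing $U$ form a finite subtree $Y_U$, since an edge between two such edges also crosses $U$. If they are disjoint, let $Y_U$ be the vertex to which the edge of $U$ collapses from the tree of $\{x,y\}$. In either case, the far side $W$ of an edge leaving $Y_U$ is properly contained in $U$ or in $U^*$, and that edge is cut at time $0$ with value $1$ or $0$ respectively. Hence $U^v_0=U$ for $v\in Y_U$.

A \emph{piece} of $x$ at time $t$ is a pair $(U,K)$, where $K\subset Y_U$ is a component as above, taken up to translation and up to replacing $U$ by $U^*$. Its \emph{set} is $U^K_t$. A piece is \emph{trivial} if its set is $\emptyset$ or $\bd$. The next lemma shows that the other pieces define spheres, and we denote the set of these spheres by $x_t$. If $x$ is disjoint from $y$, then $x_t=\{x\}$ for all $t$. We let $y$ itself have one piece, which never changes. The \emph{critical times} of $x$ are the values $h_\epsilon(U)\in(0,\frac12)$, for $U$ a side of $x$.

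\begin{lemma}\label{lem:flow}
The flow towards $y$ has the following properties.
\begin{enumerate}
\item Each sphere has finitely many critical times, and distinct spheres have none in common. At a critical time one piece, with set $W$, is replaced by two \emph{children}, with sets $W\cap V$ and $W\cap V^*$ for a side $V$ of $y$. At the first critical time $W$ crosses $V$, and the two children together cross fewer edges of $Y$ than $W$ does.
\item If $x,x'$ are disjoint, $s\leq t$, and neither has a critical time in $(s,t)$, then $x_s\cup x'_t$ is a sphere system.
\item We have $x_0=\{x\}$, and $x_{1/2}$ is disjoint from $y$.
\item In \textup{(1)}, $|g|_W\leq|g|_{W\cap V}+|g|_{W\cap V^*}$, with equality if $|g|_y=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A critical time is the mass of a unique half-space, which is a side of $x$ crossing $V_0$. So for a fixed $U$ exactly one edge $\epsilon$ becomes cut at that time. Replacing $U$ by $U^*$, assume that its value is $0$. The component containing $\epsilon$ splits in two, and the formula for the children is immediate from the definition. In particular all the sets are clopen, and a nontrivial piece has a nontrivial child. At the first critical time $W=U$, and the edges crossing either child lie in its component of $Y_U-\epsilon$.

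(2) We may assume $x,x'\neq y$. Let $(U,K)$ and $(U',K')$ be pieces at times $s$ and $t$, with $U,U'$ nested. We must show that their sets are nested. If $K\cap K'=\emptyset$, apply \eqref{eq:nested} to the far sides of the first and last edges of the path from $K$ to $K'$.

Otherwise take $v\in K\cap K'$ and, after passing to complements, assume $U\subseteq U'$. If $U=U'$, then $U^v_t$ equals $U^v_s$ or is obtained by making it constant on one half-space, so one contains the other. Suppose $U\subsetneq U'$. An edge with value $1$ for $U$ at time $s$ has value $1$ for $U'$ at time $t$. An edge with value $0$ for $U'$ at time $t$ has $h_\epsilon(U)=0$ or $h_\epsilon(U)<t$, so it has value $0$ for $U$ at time $s$. Looking at the first edge from $v$ towards $\xi$ that is cut for either, we get $U^v_s\subseteq (U')^v_t$.

(3) At time $\frac12$ every edge is cut, so each set is constant on one side of every edge of $Y$.

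(4) A pair of points separated by $W$ is separated by one of the children. If $|g|_y=0$, then each pair $hg^\pm$ lies in $V$ or in $V^*$, which gives equality.
\end{proof}

By (4), the vertex group system of the descendants of any given pieces can only decrease with time. Also, if $y\in\Sp(\A)$, then the nontrivial descendants of a piece in $\Sp(\A)$ lie in $\Sp(\A)$.

\begin{lemma}\label{lem:meet}
Suppose $x$ and $y$ are not disjoint. Let $x_t$ be the flow of $x$ towards $y$, and $y_s$ the flow of $y$ towards $x$. There is an edge path $x,z_1,\dots,z_m,y$ in $\Sp$ such that each $z_i$ lies in $x_t\cap y_s$ for some $s$ and $t$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:flow}(2) and (3), it suffices to find such a sphere for each critical time $t$ of $x$. For crossing sides $U$ of $x$ and $V$ of $y$, write $h(U,V)=h_\epsilon(U)$, where $V$ is a side of $\epsilon$. Write $h'(V,U)$ for the corresponding number for the flow towards $x$. Call $(U,V)$ admissible if $h(U,V)\leq t$. Choose an admissible pair minimizing $s=h'(V,U)$. Then $s<\frac12$, since $(U,V^*)$ is also admissible.

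Let $v$ be the endpoint of $\epsilon$ on the side $V$. Suppose that an edge with a side $V'\subsetneq V$ crosses $U$ and is cut for $U$ at time $t$. Then $(U,V')$ or $(U^*,V')$ is admissible and $h'(V',U)<s$, which is impossible. So $U^v_t$ agrees with $U^v_0=U$ on $V$. As $\epsilon$ has value $0$, we get $U^v_t=U\cap V$.

If $U'\subsetneq U$ is a side of $x$ crossing $V$, then $(U',V)$ and $(U',V^*)$ are admissible. So the edge of $U'$ is not cut for $V$ before time $s$. Nor does it become cut at time $s$, because only the edge of $U$ does. As before, $U\cap V$ is the set of a piece of $y$ at time $s$.
\end{proof}

\subsection{Two colours}
Let two distinct disjoint spheres flow towards $y$. At a time $t_0$, colour some pieces of the first blue and some pieces of the second red, including a nontrivial piece of each. Let $B_t$ and $R_t$ be the sphere systems formed by their descendants, and put $Q_t=B_t\cup R_t$.

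\begin{lemma}\label{lem:colours}
Suppose $B_t\cap R_t=\emptyset$ for all $t\in[t_0,t_1]$.
\begin{enumerate}
\item Every sphere of $Q_{t_0}$ is within distance $3n$ of every sphere of $Q_{t_1}$.
\item There is a set of at most $2n-2$ spheres with the following property. Whenever $t\in[t_0,t_1]$ and $Q_t$ is free, the set contains a sphere $\zeta$ disjoint from $Q_t$ with $\V(B_t),\V(R_t)\sqsubseteq\V(\zeta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The edges of the tree $T_t$ of $Q_t$ are coloured. Call a vertex \emph{mixed} if it meets both colours. Suppose that a piece, say blue, splits at time $t$, and let $s$ be a time just before. Let $\hat T$ be the tree of $Q_s\cup Q_t$. The collapse $\hat T\to T_s$ collapses only blue edges. The collapse $\hat T\to T_t$ is either an isomorphism, or collapses the orbit of one blue edge $e$ with a side $W=W_1\sqcup W_2$, where $W_1,W_2$ are sides of spheres in $B_t$. In the second case $e$ has a trivalent endpoint $z$ with branches $W^*,W_1,W_2$. All three edges at $z$ are blue, and only one is a translate of $e$. So the collapsed subtrees are stars whose leaves are the translates of $z$.

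(1) Sending each star to its centre gives an equivariant map $T_t\to\hat T$. Composing these maps with the collapses, we obtain an equivariant map $T_{t_1}\to T_{t_0}$ that sends each edge to a path of its own colour. Subdivide edges and collapse those with constant image. The map then factors into Stallings folds, performed in any order, each of which removes one orbit of edges. Perform them in phases: fold blue edges for as long as possible, then red edges for as long as possible, and so on. The minimal subtree of every intermediate tree maps onto $T_{t_0}$, so it has both colours. A phase does not change the sides of edges of the other colour. Hence the sphere systems at its two ends share a sphere, and it suffices to show that there are at most $3n-1$ phases.

Put $\chi(v)=1-\rk\mathrm{Stab}(v)$, and let $\kappa$ be the sum of $\chi$ over the orbits of mixed vertices. Initially $\kappa\leq2n-2$, and always $\kappa\geq1-n$. A fold identifies two vertices $v_1,v_2$, and the resulting vertex is mixed exactly when one of them is. By Euler characteristic, it has $\chi=\chi(v_1)+\chi(v_2)-1$ if they lie in different orbits, and $\chi=\chi(v_1)-1$ otherwise. So $\kappa$ never increases. It is unchanged only if neither vertex is mixed, or one is unmixed with trivial stabilizer, and then no two mixed vertices are identified. Every phase except the first and last makes a fold of the other colour newly available, so it identifies two mixed vertices. There are therefore at most $3n-3$ such phases.

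(2) Once $Q_t$ is free it stays free, and we consider only such times. For a mixed vertex $u$, let $Z_u$ be the union of the red branches at $u$. It is a side of a sphere $\zeta$ disjoint from $Q_t$, obtained by blowing up $u$ to an edge that separates the colours. The groups in $\V(B_t)$ and $\V(R_t)$ stabilize subtrees of one colour, so they are elliptic in $\zeta$.

Consider collapsing a forest of one colour, between two free splittings. A component with no mixed vertex gives an unmixed vertex. A component with exactly one mixed vertex $u$ gives a mixed vertex with the same set $Z_u$. So the number of orbits of mixed vertices does not increase, and if it is unchanged, then so is the family $\{Z_u\}$. The collapse $\hat T\to T_t$ changes neither, since $z$ is unmixed. Thus the number of orbits of mixed vertices in $T_t$ is nondecreasing in $t$, and the family $\{Z_u\}$ is constant while this number is. The number lies between $1$ and $2n-2$, and we choose one sphere for each value.
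\end{proof}

\subsection{Flowing towards \texorpdfstring{$\Sp(\A)$}{S(A)}}
Let $y\in\Sp(\A)$ and flow towards $y$. Let $\tau(x)$ be the first time at which $x_t$ meets $\Sp(\A)$, or $\frac12$ if there is none. Put $C_0=3n+2$.

\begin{lemma}\label{lem:arrival}
\begin{enumerate}
\item If $d(x,\Sp(\A))\leq D$ and $t\leq\tau(x)$, then $x_t$ lies within $(C_0+1)D$ of $x$.
\item The sets $\Sp(\A)$ are quasiconvex in $\Sp$, with a constant depending only on $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x,x'$ be adjacent, with $\tau(x')\leq t\leq\tau(x)$. We claim that every sphere of $x_t$ is within $C_0$ of every sphere of $x'_{\tau(x')}$. This is clear if $t=\tau(x')$. Otherwise, at time $\tau(x')$ colour blue a piece of $x'$ lying in $\Sp(\A)$, and colour all pieces of $x$ red. Before time $t$, the blue spheres lie in $\Sp(\A)$ and the red ones do not. The claim follows from Lemma~\ref{lem:colours}(1) and Lemma~\ref{lem:flow}(2).

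Statement (1) follows by induction on $D$. Take $x'$ adjacent to $x$ and closer to $\Sp(\A)$. Use the claim if $t\geq\tau(x')$, and use that $x_t$ is disjoint from $x'_t$ otherwise.

For (2), let $r(x)$ be a sphere of $x_{\tau(x)}\cap\Sp(\A)$, or $y$ if there is none. Then $r$ is a retraction of the vertices of $\Sp$ onto $\Sp(\A)$, and by the claim it sends adjacent spheres to spheres at distance at most $C_0+2$. So the graph on $\Sp(\A)$ that joins spheres at distance at most $C_0+2$ is quasi-isometrically embedded in $\Sp$, with uniform constants. Now apply the Morse lemma.
\end{proof}

\begin{lemma}\label{lem:short}
Suppose $d(x,\Sp(\A))\leq D$, and put $D'=(C_0+2)D+1$. There is a set $E$ of primitive elements carried by $\A$, whose size is the rank of $\A$ and whose classes in $H_1(\free;\Z/2)$ are independent, with the following property. Every sphere $z$ in every $x_t$ is within $D'$ of $\Sp(\A)$, and satisfies one of:
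\begin{enumerate}
\item[(i)] $d(x,z)\leq D'$;
\item[(ii)] $x$ and $z$ are both within $D'$ of $\Sp(\A')$ for some vertex $\A'\sqsupseteq\A$ other than $\A$;
\item[(iii)] $|a|_z\leq1$ for all $a\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\leq\tau(x)$, use Lemma~\ref{lem:arrival}(1). For $t>\tau(x)$, the system $P_t=x_t\cap\Sp(\A)$ is nonempty and disjoint from $z$. It contains the nontrivial descendants of $P_s$ for $s<t$, so $\V(P_t)$ decreases with $t$. If $\V(P_t)\neq\A$, then (ii) holds with $\A'=\V(P_t)$, because $\Sp(\A')$ contains both $P_t$ and $P_{\tau(x)}$. If this is always the case, let $E$ be a union of bases of the members of $\A$.

Otherwise let $t_1$ be the first time with $\V(P_{t_1})=\A$. Remove the edges of $P_{t_1}$ from the graph of groups of $x_{t_1}$. The nontrivial fundamental groups of the remaining components are the members of $\A$. Choose a maximal forest in what remains. Let $E$ consist of bases of the vertex groups, together with the embedded circle determined by each edge outside the forest. Up to conjugating each element, $E$ is a union of bases of the members of $\A$. Each $a\in E$ has length at most $1$ in every piece at time $t_1$. Since $|a|_y=0$, Lemma~\ref{lem:flow}(4) shows that this remains true at all later times.
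\end{proof}

\section{Filling loops in the coned sphere graph}

Let $\Y$ be the flag complex whose $1$-skeleton is the union of $\Sp$, the $1$-skeleton of $\FF$, and an edge from $\A$ to each sphere of $\Sp(\A)$. Below, \emph{bounded} means bounded in terms of $n$ and the parameters $L,D$ in the statement at hand, and \emph{near} means at bounded distance. For paths in $\Y$ with the same endpoints, write $p\approx q$ if $pq^{-1}$ has bounded area.

\begin{lemma}\label{lem:retract}
If a loop in $\FF$ bounds a diagram with $m$ cells, each a triangle of $\Y$ or a surface octagon, then it bounds one with at most $12m$ cells, each a triangle of $\FF$ or a surface octagon. No new octagons are needed.
\end{lemma}

\begin{proof}
A simplex of $\Y$ consists of a set $Q$ of spheres and a chain of free factor systems. Send its barycentre to the least element of the chain, or to $\V(Q)$ if the chain is empty. This assignment reverses inclusions and sends each subdivided edge of $\FF$ onto itself. It therefore sends each triangle to at most six triangles of $\FF$, unless $n=3$ and the triangle is a free sphere system. That system is a rose with petals $a_1,a_2,a_3$, and its boundary is sent to the hexagon with vertices $\la a_i\ra$ and $\la a_i,a_j\ra$. The hexagon is filled by twelve triangles, using the vertices $\{a_i,a_j\}$ and $\{a_1,a_2,a_3\}$.
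\end{proof}

\subsection{Short paths of spheres}

\begin{proposition}\label{prop:shortpath}
If $\sigma^0,\dots,\sigma^L$ is an edge path in $\Sp$ with both ends in $\Sp(\A)$, then the loop $\A,\sigma^0,\dots,\sigma^L$ has bounded area in $\Y$.
\end{proposition}

\begin{proof}
We induct on $L$, the case $L\leq1$ being clear. We may assume that consecutive spheres are distinct. Flow all of them towards $\sigma^L$, and call $\sigma^j_t$ the $j$th \emph{row}. Rows $0$ and $L$ stay in $\Sp(\A)$. A \emph{section} at time $t$ is a loop $\A,\rho^0,\dots,\rho^L$ with $\rho^j\in\sigma^j_t$. By Lemma~\ref{lem:flow}(2), two sections at the same time, or on either side of one critical time, differ by at most $2(L+1)$ triangles.

Let $t_*$ be the first time at which, for some $j$, a sphere in row $j-1$ is disjoint from a sphere in row $j+1$. It exists because row $L-2$ ends up disjoint from $\sigma^L$. Some section at time $t_*$ can be shortened across a triangle, so it has bounded area by induction. It remains to connect it to the section at time $0$.

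Before $t_*$, adjacent rows share no sphere, since a shared sphere would be disjoint from a row two steps away from one containing it. So Lemma~\ref{lem:colours} applies to each pair of adjacent rows. For $t<t_*$ and $0\leq j<L$, let $m_j=\V(\sigma^j_t\cup\sigma^{j+1}_t)$ if this is nonempty. Otherwise let $m_j$ be the sphere given by Lemma~\ref{lem:colours}(2). Put $m_{-1}=m_L=\A$. The \emph{state} at time $t$ is the list of all the $m_j$ and all the $\V(\sigma^j_t)$. Since vertex group systems only decrease, boundedly many states occur.

We claim that sections $(\rho^j)$ and $(\bar\rho^j)$ at times $t,\bar t$ with the same state differ by bounded area. In both, push the $j$th edge across a triangle so that it passes through $m_j$. It is then enough to cone off each quadrilateral $m_{j-1},\rho^j,m_j,\bar\rho^j$.

If $\V(\sigma^j_t)\neq\emptyset$, then this vertex is adjacent or equal to all four corners. Otherwise $\sigma^j_t$ and $\sigma^j_{\bar t}$ are free, and $m_{j-1},m_j$ are spheres disjoint from both systems. If $m_{j-1}$ and $m_j$ are disjoint, two triangles suffice. If not, they have crossing sides $U$ and $V$. In the tree of $\sigma^j_t$, these must be unions of branches at the same vertex, and their nontrivial translates are unions of branches at other vertices. Hence $U\cap V$ is a side of a sphere disjoint from $m_{j-1}$, $m_j$ and $\sigma^j_t$. The same argument shows that this sphere is disjoint from $\sigma^j_{\bar t}$. It cones off the quadrilateral, proving the claim.

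Now start at time $0$, jump to the last time interval before $t_*$ with the same state, cross the next critical time, and repeat. No state is used twice, so we reach $t_*$ after boundedly many moves, each of bounded area.
\end{proof}

\subsection{Bridges}
For each $\A$ and each sphere $x$, fix a path $[\A,x]$ consisting of an edge from $\A$ to a sphere of $\Sp(\A)$ closest to $x$, followed by a geodesic in $\Sp$. The \emph{bridge} from $\A$ to $\B$ at $x$ is
\[
\beta(\A,x,\B)=[\A,x]\,[\B,x]^{-1}.
\]
Suppose $x$ is near $\Sp(\A)$ and $\Sp(\B)$. By Proposition~\ref{prop:shortpath}, we may replace $[\A,x]$, at the cost of bounded area, by any bounded path that steps from $\A$ into $\Sp$ and stays there until it reaches $x$. This has two consequences.
\begin{enumerate}
\item[(B1)] If $x'$ is near $x$, then $\beta(\A,x,\B)\approx\beta(\A,x',\B)$.
\item[(B2)] If $\A\sqsubseteq\A'$ and $x$ is near $\Sp(\A')$, then $\beta(\A,x,\B)\approx(\A,\A')\,\beta(\A',x,\B)$, where $(\A,\A')$ is the edge of $\FF$. The same holds at the other end.
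\end{enumerate}

\begin{lemma}\label{lem:one}
Let $a,b$ be primitive, and let $x,y$ be spheres in which each of $a,b$ has length at most $1$. Then $\beta(a,x,b)$ and $\beta(a,y,b)$ differ by boundedly many triangles and at most one surface octagon. The octagon is needed only if $a,b$ is a surface pair.
\end{lemma}

\begin{proof}
Put $\ell(U)=|a|_U+|b|_U$. Note that $x$ and $y$ are within distance $1$ of $\Sp(a)$ and $\Sp(b)$.

\emph{Case 1: some sphere $w$ has $\ell(w)=0$.} If $x$ is not disjoint from $w$, then the first step of its flow towards $w$ produces two nontrivial children, whose values of $\ell$ add up to $\ell(x)\leq2$. One of them has $\ell\leq1$, and we apply the same argument to it. So $x$ is within distance $2$ of a sphere $x'$ with $\ell(x')=0$. Choose $y'$ similarly. By (B1), we need only fill the quadrilateral $a,x',b,y'$. It is coned off by $\V(x')\wedge\V(y')$.

\emph{Case 2: there is no such sphere.} We first check that
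\begin{equation}\label{eq:two}
\ell(U)\geq2\quad\text{for every half-space }U.
\end{equation}
This is a standard use of Whitehead graphs; compare \cite{CM}. Since $a$ and $b$ are not both elliptic in any free splitting, there is a basis in which their Whitehead graph is connected and has no cut vertex \cite{Stallings}. The vertices of this graph are the branches at a vertex of the Cayley tree, and its edges are the axes of conjugates of $a,b$ through that vertex. Take a minimal finite subtree $H$ such that $U$ is constant on each branch leaving $H$. If $H$ is a point, then $U$ partitions the Whitehead graph, and at least two edges join the two parts. Otherwise $H$ has at least two leaves. At each leaf, $U$ is nonconstant on the union of the branches leaving $H$, and these span a connected subgraph. So each leaf lies on an axis whose ends are separated by $U$ and which meets $H$ only in that leaf. This proves \eqref{eq:two}.

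Thus $a$ and $b$ have length exactly $1$ in $x$ and in $y$. Write $\V(x)=\{[G]\}$ and $\V(y)=\{[G']\}$, and let $p(G)$ be the path $a,\{a,G\},G,\{b,G\},b$. The path $a,x_a,x,x_b,b$ differs from $p(G)$ by six triangles. Hence $\beta(a,x,b)\approx p(G)$, and likewise $\beta(a,y,b)\approx p(G')$. If $\V(x)\wedge\V(y)$ has a member $[G'']$, then $p(G)$ and $p(G')$ each differ from $p(G'')$ by at most six triangles, and we are done.

Suppose instead that $\V(x)\wedge\V(y)=\emptyset$. Counting axes gives
\[
\ell(U\cap V)+\ell(U\cup V)\leq\ell(U)+\ell(V).
\]
With \eqref{eq:two}, this shows that if $U,V$ cross and $\ell(U)=\ell(V)=2$, then all four corners have $\ell=2$. Among the sphere systems $Q$ with $\V(Q)\sqsubseteq\V(x)$ and $\ell=2$ on every sphere, choose one with the fewest sides crossing a fixed side of $y$. Then $Q$ is disjoint from $y$. Indeed, otherwise the first step of the flow of $Q$ towards $y$ would give a better system, by Lemma~\ref{lem:flow}.

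The system $Q\cup\{y\}$ is free, since its elliptic elements are carried by $\V(x)\wedge\V(y)$. In its quotient graph $\Gamma$, the immersed loops $a$ and $b$ together cross every edge exactly twice. Let $S$ be the mapping cylinder of these two loops. The link in $S$ of a vertex of $\Gamma$ is a union of circles. If there were more than one, the branches belonging to one circle would form a half-space with $\ell=0$. So $S$ is a surface with fundamental group $\free$ and boundary $a,b$. By Lemma~\ref{lem:surface}(2), $x$ and $y$ are dual to spanning arcs, so $p(G)p(G')^{-1}$ is a surface octagon.
\end{proof}

The next proposition is the main step. Its bound does not depend on $d(x,y)$.

\begin{proposition}\label{prop:bridge}
Suppose that $x$ and $y$ are both within distance $D$ of $\Sp(\A)$ and of $\Sp(\B)$. Then $\beta(\A,x,\B)$ and $\beta(\A,y,\B)$ differ by boundedly many triangles of $\Y$ and surface octagons. Octagons are needed only if $\A,\B$ is a surface pair.
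\end{proposition}

\begin{proof}
We use downward induction on $\cx(\A)+\cx(\B)\leq4n-4$, proving the statement for all $D$ at each stage. Write $z\sim z'$ if the bridges at $z$ and $z'$ satisfy the conclusion. We use transitivity of $\sim$ only a bounded number of times.

By (B1), after doubling $D$ we may assume that $x\in\Sp(\B)$, that $y\in\Sp(\A)$, and that $x,y$ are not disjoint. Apply Lemma~\ref{lem:short} to the flow of $x$ towards $y$ and the system $\A$, obtaining a set $E$. Apply it to the flow of $y$ towards $x$ and the system $\B$, obtaining $E'$. Choose $a\in E$ and $b\in E'$. If $\A$ or $\B$ has rank at least $2$, choose them with different classes in $H_1(\free;\Z/2)$. Then $a,b$ is a surface pair only if $\A,\B$ is.

Let $x,z_1,\dots,z_m,y$ be the path from Lemma~\ref{lem:meet}. Each $z_i$ lies on both flow lines, so it is near both $\Sp(\A)$ and $\Sp(\B)$. If it satisfies (i) for the first flow, then $z_i\sim x$ by (B1). If it satisfies (ii), then $z_i\sim x$ by (B2) and the inductive hypothesis for $\A',\B$. No octagons are needed there, since $\A'$ has rank at least $2$. In the same way, (i) or (ii) for the second flow gives $z_i\sim y$. So every vertex $z$ of the path is of at least one of three types:
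\[
z\sim x,\qquad z\sim y,\qquad |a|_z\leq1\text{ and }|b|_z\leq1.
\]
Any two vertices of the third type are related by $\sim$, by Lemma~\ref{lem:one} and (B2). Consecutive vertices are related by (B1).

Take the last vertex of the first type, and the first vertex of the second type at or after it. All vertices strictly between them have the third type. So at most five applications of $\sim$ lead from $x$ to $y$.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thmB}]
A \emph{necklace} of length $L$ and width $D$ consists of vertices $\A_i$ of $\FF$ and spheres $x_i$, for $i\in\Z/L$, with $x_i$ within $D$ of both $\Sp(\A_i)$ and $\Sp(\A_{i+1})$. Its loop is the concatenation of the bridges $\beta(\A_i,x_i,\A_{i+1})$. We claim that this loop is filled by boundedly many triangles of $\Y$ and surface octagons, and that octagons are needed only if two of the $\A_i$ form a surface pair. We induct on $L$, for all $D$.

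Let $\gamma_i$ be a geodesic in $\Sp$ from $x_{i-1}$ to $x_i$. By Lemma~\ref{lem:arrival}(2), it stays near $\Sp(\A_i)$. If $L\leq3$, then by hyperbolicity some sphere $z$ is near all the $\gamma_i$. By Proposition~\ref{prop:bridge} we may replace every $x_i$ by $z$, after which the loop cancels completely.

If $L\geq4$, then each vertex of $\gamma_1$ is near one of the other sides. Either some vertex is near a side not adjacent to $\gamma_1$, or some vertex is near both $\gamma_0$ and $\gamma_2$. In both cases there is a sphere $z$ near $\Sp(\A_i)$ and $\Sp(\A_j)$ for two nonconsecutive indices $i,j$. The bridge $\beta(\A_i,z,\A_j)$ divides the necklace into two shorter necklaces of bounded width. This proves the claim.

Now let $\A_1,\dots,\A_L$ be a loop in $\FF$. Consecutive vertices are nested, so we can choose $x_i\in\Sp(\A_i)\cap\Sp(\A_{i+1})$. The resulting necklace has width $0$, and its loop differs from the given one by at most $L$ triangles. By the claim and Lemma~\ref{lem:retract}, the given loop is filled by a number of triangles of $\FF$ and surface octagons that is bounded in terms of $L$ and $n$. Octagons are needed only if it passes through both members of a surface pair, which proves (2). Since $\FF$ is hyperbolic, any loop of length $L$ is filled by $O(L)$ loops of length bounded in terms of $n$. Filling each of these proves (1).
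\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Only finitely many conjugacy classes of factors are visible in a given basis, and $\mathrm{Aut}(\free)$ is transitive on bases. So $\F^+$ is finite dimensional and cocompact. Define $\psi\colon\FF\to\F^+$ by sending each system to one of its members. A chain of systems is spanned by letters of one basis, so $\psi$ is simplicial. It is the identity on $\F$, and in particular $\F\subset\F^+$.

Let $A$ be visible in a basis. An embedded circle in its core graph reads, after renaming and inverting letters, a word $a_1\cdots a_k$. If $k\geq2$, then
\[
A,\quad\la a_1\cdots a_k\ra,\quad\la a_1,a_2\cdots a_k\ra,\quad\la a_1\ra
\]
is a path in $\F$ through visible factors. If $k=1$, then $A$ contains a conjugate of $\la a_1\ra$. Any two letters are joined through the rank two factor that they span. So any two factors visible in this basis are joined by a path of length at most $8$ in $\F$ that lies in the simplex of the basis. Hence $\F\subset\F^+$ is a quasi-isometry. Moreover, a loop of length $L$ in $\F^+$ can be pushed across at most $7L$ triangles to a loop of length at most $8L$ in $\F$.

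Fill that loop using Theorem~\ref{thmB}(1), and apply $\psi$. Triangles go to triangles, possibly degenerate. The two halves of a surface octagon go to paths from $a$ to $b$ with vertices in $\{a,b,G\}$ and $\{a,b,G'\}$ respectively. Both sets span simplices of $\F^+$, by Lemma~\ref{lem:surface}(3). So each half is within three triangles of the edge from $a$ to $b$. The total area is therefore $O(L)$.
\end{proof}

For the lower bound we need one more result. Let $a$ be primitive. The link $\mathrm{Lk}(a)$ of $a$ in $\FF$ is the complex of free factor systems relative to $a$, and it is connected and hyperbolic because $n\geq3$ \cite{HMrel}. Suppose that $\phi\in\out$ fixes the vertex $a$ and that no positive power of $\phi$ fixes a vertex of $\mathrm{Lk}(a)$. Then $\phi$ has positive stable translation length on $\mathrm{Lk}(a)$, by the main theorem of \cite{GuptaLox}; see also \cite{GH}.

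\begin{proof}[Proof of Theorem~\ref{thmA}]
By Lemma~\ref{lem:surface}(1), a loop of length at most $7$ cannot pass through both members of a surface pair. So the last assertion follows from Theorem~\ref{thmB}(2).

Let $S$ have two boundary components $a,b$. Take it orientable of genus $(n-1)/2$ if $n$ is odd, and nonorientable of genus $n-1$ if $n$ is even, so that $\pi_1S\cong\free$. Let $\phi\in\out$ be induced by a pseudo-Anosov map that preserves each boundary component; such maps exist in both cases \cite{Penner}.

Suppose that the conjugacy class of a nontrivial proper free factor $H$ is $\phi$-periodic. Every $\phi$-periodic conjugacy class of elements is peripheral in $S$. If $H$ were not cyclic, the boundary curves of the convex core of the corresponding cover would be periodic, hence would cover $\partial S$. The cover would then be compact, whereas $H$ has infinite index. So $H$ is conjugate to $\la a\ra$ or $\la b\ra$. By Lemma~\ref{lem:surface}(1), no vertex of $\mathrm{Lk}(a)$ is periodic. Thus $\phi$ has stable translation length $\lambda>0$ on $\mathrm{Lk}(a)$.

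Using a spanning arc, choose representatives with $\free=G*\la a\ra=G*\la b\ra$, and let $g$ be a basis element of $G$. Let $q$ be the path
\[
\la a\ra,\quad A=\la a,g\ra,\quad\la g\ra,\quad\la b,g\ra,\quad\la b\ra
\]
in $\F$, and put $c_N=q\,\phi^N(q)^{-1}$. This loop has length $8$. It passes through $a$ exactly once, with neighbours $A$ and $\phi^N(A)$.

A disc capping off $c_N$ in $\FF$ gives a $2$-chain modulo $2$ with boundary $c_N$. Consider the triangles of this chain that contain $a$. Their edges opposite to $a$ form a $1$-chain in $\mathrm{Lk}(a)$ with boundary $A+\phi^N(A)$, and this $1$-chain contains a path from $A$ to $\phi^N(A)$. So the number of triangles is at least
\[
d_{\mathrm{Lk}(a)}\bigl(A,\phi^N(A)\bigr)\geq\lambda N.\qedhere
\]
\end{proof}

\begin{remark}
Theorem~\ref{thmC} fails for the subcomplex $\F'\subset\F^+$ whose simplices are the sets of factors spanned by letters of a common basis. To see this, send a vertex $H$ of the link of $a$ in $\F'$ to $H$ if it carries $a$, and to $\{a,H\}$ otherwise. This map to $\mathrm{Lk}(a)$ is equivariant under the stabilizer of $a$, which has finitely many orbits of edges in the link. It is therefore Lipschitz, and the argument above shows that the area of $c_N$ in $\F'$ grows at least linearly in $N$.
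\end{remark}

\end{document}
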